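\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\ints{{\mathbb Z}}
\def\proj{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\mc#1{\mathcal{#1}}
\def\mf#1{\mathfrak{#1}}
\def\ol#1{\overline{#1}}
\def\tay#1{\langle #1\rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{prob}[equation]{Problem}
\newtheorem{question}[equation]{Question}

\begin{document}

\title{Rings of definition in the local lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the liftable local extensions with a fixed Galois group need not all lift over one ring. Specifically, let $k$ be algebraically closed of characteristic $3$ and let $m \equiv -1 \pmod{18}$. Then every $\ints/3\times\ints/3$-extension of $k[[t]]$ with upper ramification breaks $m$ and $m+14$ lifts to characteristic zero, but the ramification index required of the coefficient ring tends to infinity with $m$.
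\end{abstract}
\maketitle

\section{Introduction}\label{Sintro}

Some Galois extensions of power series rings in characteristic $p$ can be lifted to characteristic zero. We study how large the coefficient ring of a lift has to be.

\begin{prob}(The local lifting problem over $R$)
Fix an algebraically closed field $k$ of characteristic $p$, a finite group $G$, and a complete DVR $R$ of characteristic zero with residue field $k$. Given a $G$-Galois extension $k[[z]]/k[[t]]$ (a \emph{local $G$-extension}), is it the reduction of a $G$-Galois extension $R[[Z]]/R[[T]]$?
\end{prob}

If it is, the extension \emph{lifts over $R$}. It \emph{lifts to characteristic zero} if it lifts over some $R$, and $G$ is a \emph{local Oort group} if all local $G$-extensions do so. By \cite{CGH} and \cite{BW09}, the only candidates are the cyclic groups, the dihedral groups of order $2p^n$, and $A_4$ for $p=2$. The cyclic case was settled by Obus--Wewers and Pop (\cite{OW}, \cite{Pop}), the case of $A_4$ by Obus (\cite{Obus}), and the dihedral case for odd $p$ in the recent preprints \cite{KR} and \cite{SOC}.

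Less is known about $R$. Every local $\ints/p^n$-extension lifts over $W(k)[\zeta_{p^n}]$ when $n \le 2$ (\cite{SOS}, \cite{GM}), and the ring-specific form of the Oort conjecture asserts this for all $n$. For cyclic groups, \cite[Theorem 1.1]{Pop} provides a ring depending only on a bound for the different. Obus closes \cite{Obus} by asking whether a single ring suffices for $A_4$. These are instances of a question that makes sense for every group.

\begin{question}\label{Quniform}
Given $k$ and $G$, is there one ring $R$ over which every liftable local $G$-extension lifts?
\end{question}

The answer is no, already for the smallest noncyclic group of odd order. Write $e(R)$ for the absolute ramification index of $R$.

\begin{theorem}\label{Tmain}
Let $k$ be algebraically closed of characteristic $3$, let $G=\ints/3\times\ints/3$, and let $m$ run through the positive integers congruent to $-1$ modulo $18$.
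\begin{enumerate}
\item Every local $G$-extension with upper ramification breaks $m$ and $m+14$ lifts to characteristic zero.
\item One can choose such an extension for each $m$, defined over $\FF_3$, so that the least $e(R)$ for which it lifts over $R$ tends to infinity with $m$.
\end{enumerate}
\end{theorem}

Thus no single ring works even within a class of extensions, defined by ramification breaks alone, all of whose members lift. Our result is confined to $p=3$. It does not decide Question \ref{Quniform} for any local Oort group.

The extensions in the theorem lie just beside a boundary. Those with both breaks equal to $3n-1$ depend on $4n+1$ parameters, counting the position of the branch point, whereas a lift has only $4n$ branch points. So the general one does not lift. Part (1) says that raising one break by a constant removes the obstruction. Part (2) holds because, for large $n$, a fixed ring cannot make use of so small a change.

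For part (1) we follow the ``Mumford method'' of \cite{Pop} and \cite{Obus}, applied to differential forms rather than to covers: we split the singularity in characteristic $3$ into pieces with cyclic inertia. The deformation is a perturbation of an inseparable endomorphism of the supersingular elliptic curve. For part (2), we turn lifts over a fixed ring into polynomials of bounded degree in the uniformizer, pass to a limit as $m\to\infty$, and re-expand at a general point of the disc. There the two breaks are equal, and the parameter count gives a contradiction.

Logarithmic differential forms have been a basic tool for this problem since \cite{Hen}. For earlier work on $(\ints/p)^r$, see \cite{GM}, \cite{Mat}, and \cite{Pag}. We pass between the two characteristics by a norm map, in the spirit of the field of norms (\cite{Win}), which was applied to the local lifting problem by Corry (\cite{Cor}).

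The local problem is motivated by its global counterpart.

\begin{prob}(The global lifting problem over $R$)
Let a finite group $\Gamma$ act faithfully on a smooth connected projective curve $X/k$. Is $(X,\Gamma)$ the special fiber of a smooth projective $R$-curve with $\Gamma$-action?
\end{prob}

A global lift over $R$ yields, by completion, a lift over $R$ of the local extension at each point of $X$. Conversely, if all these local extensions lift to characteristic zero, then so does $(X,\Gamma)$. This is the \emph{local-global principle} (\cite{BM}, \cite{GM}).

\begin{corollary}\label{Cglobal}
Let $k$ be algebraically closed of characteristic $3$ and complete for a nontrivial absolute value. Let $\Gamma$ be a finite group with noncyclic Sylow $3$-subgroups, for instance $A_n$ with $n\ge 6$. Then for every $R$ there is a $\Gamma$-curve over $k$ that lifts to characteristic zero but not over $R$.
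\end{corollary}

\begin{proof}
The group $\Gamma$ contains $G=\ints/3\times\ints/3$. Choose a liftable local $G$-extension that does not lift over $R$. Its Artin--Schreier equations can be taken in $k[t^{-1}]$, and they then define a $G$-cover of $\proj^1$ with one branch point. Choose also cyclic covers of $\proj^1$ whose groups generate $\Gamma$. After changes of coordinate, each of these covers is trivial outside a small disc, and the discs are disjoint. Rigid patching (\cite{Liu}) gives a connected $\Gamma$-cover that is induced from the chosen cover over each disc and is unramified elsewhere. It does not lift over $R$. It lifts to characteristic zero by the local-global principle, since cyclic groups are local Oort groups.
\end{proof}

\subsection{Conventions/Notation}

From now on $p=3$ and $G=\ints/3\times\ints/3$. Given a basis $\chi_1,\chi_2$ of $\operatorname{Hom}(G,\FF_3)$, we put $\chi_3=\chi_2+\chi_1$ and $\chi_4=\chi_2-\chi_1$, and we let $g_j$ generate $\ker\chi_j$. In characteristic zero, a value $\chi(g)$ is read as an integer in $\{0,1,2\}$.

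The ring $R$ has maximal ideal $\mf m$, uniformizer $\pi$, and valuation $v$ with $v(3)=1$. We assume that it contains a primitive cube root of unity $\zeta$; adjoining one at most doubles $e(R)$. We set $\lambda=\zeta-1$, so that $v(\lambda)=1/2$. Over any valuation ring, $o(x)$ stands for $x$ times a series with coefficients in the maximal ideal, and a bar denotes reduction.

We use Weierstrass division in the following form. Let $A,B$ be power series in $t$ over a complete rank one valuation ring, where $\ol B$ has finite order $c$. The \emph{principal part} of $A/B$ is the sum of its polar parts in the open unit disc. It equals $M/B_0$, where $B_0$ is the Weierstrass polynomial of $B$ and $M$ is an integral polynomial of degree $<c$. Moreover, $\ol M/t^c$ is the polar part of $\ol A/\ol B$.

\section{$\ints/3\times\ints/3$-extensions}\label{Sext}

\subsection{Extensions in characteristic $3$}

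A local $G$-extension is given by equations $y_\chi^3-y_\chi=a_\chi$, where $a_\chi\in k((t))$ is $\FF_3$-linear in $\chi$ and $g(y_\chi)=y_\chi+\chi(g)$. We abbreviate $a_{\chi_j}$ to $a_j$. One can choose each $a_\chi$ in \emph{standard form}, that is, in $t^{-1}k[t^{-1}]$ with no exponent divisible by $3$.

We say that the extension has \emph{type $n$} if its upper breaks are $3n-1$ and $3n+13$. We then choose $\chi_1,\chi_2$ so that $a_j$ has a pole of order $c_j-1$, where
$$c_1=3n,\qquad c_2=c_3=c_4=3n+14.$$
Theorem \ref{Tmain} concerns the types $n$ divisible by $6$.

\begin{lemma}\label{Lnormal}
For an extension of type $n$, the ratio $f=a_2'/a_1'$ has a pole of order $14$, and $a_1'=h^3f'$ for some $h\in k((t))$.
\end{lemma}

\begin{proof}
The first claim is clear. It shows that $1,f,f^2$ is a basis of $k((t))$ over $k((t^3))$, so every derivative has the form $(b_0^3+b_1^3f)f'$. Write $a_1'$ in this way. Since $fa_1'$ is a derivative too, $b_1=0$.
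\end{proof}

Let $D^{(i)}$ be the $i$th Hasse derivative on $k((t))$, given by $D^{(i)}t^r=\binom ri t^{r-i}$. We write $D=D^{(1)}$.

\begin{lemma}\label{Lgeneric}
There exist $\alpha\in t^{-14}\FF_3[[t]]^\times$ and $\gamma\in\FF_3[[t]]^\times$ such that $t$ and all the $D^{(i)}\alpha$ and $D^{(i)}\gamma$, for $i\ge0$, are algebraically independent over $\FF_3$.
\end{lemma}

\begin{proof}
There are countably many possible relations. By Baire's theorem, it is enough to show that none of them holds on a nonempty open set of pairs $(\alpha,\gamma)$. Let $\ell$ be a power of $3$ exceeding every $i$ that occurs in a given relation, and write $\alpha=\sum_{r<\ell}t^r\alpha_r^\ell$. The $D^{(i)}\alpha$ with $i<\ell$ are obtained from the $\alpha_r^\ell$ by a unitriangular matrix over $\FF_3[t]$, and likewise for $\gamma$. The relation thus becomes a nonzero polynomial in the $\alpha_r$ and $\gamma_r$. In these coordinates a nonempty open set contains a product of infinite sets, on which the polynomial cannot vanish.
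\end{proof}

We fix such $\alpha$ and $\gamma$. Let $\mc E_n$ be the extension of type $n$ for which $a_1$ and $a_2$ are the polar parts of
$$t^{-3n}(t^5\gamma)^3\alpha\qquad\text{and}\qquad -t^{-3n}(t^5\gamma)^3\alpha^2.$$
These will be the extensions of Theorem \ref{Tmain}(2). They satisfy
\begin{equation}\label{Ew}
a_j'\equiv t^{-3n}w_j \pmod{k[[t]]},
\end{equation}
where $w_1=(t^5\gamma)^3\alpha'$, $w_2=\alpha w_1$, $w_3=w_2+w_1$, and $w_4=w_2-w_1$ do not depend on $n$.

\subsection{Extensions in characteristic zero}

Let $\mc R=R[[T]]\{T^{-1}\}$ be the completion of $R[[T]]$ at the prime $(\pi)$. By Kummer theory, a $G$-extension of $\Frac(R[[T]])$ is given by elements $F_\chi$, multiplicative in $\chi$ modulo cubes, with $g$ acting on $F_\chi^{1/3}$ by $\zeta^{\chi(g)}$. The \emph{branch points} of $F_\chi$ are the geometric points of the open unit disc at which its order is prime to $3$.

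\begin{prop}\label{Pcriterion}
The normalization of $R[[T]]$ in this extension lifts the extension of type $n$ given by the $a_\chi$ if and only if the following hold for $j=1,\dots,4$.
\begin{enumerate}
\item Up to a cube in $\Frac(\mc R)$, we have $F_{\chi_j}=1+\lambda^3A_j$ for some (equivalently, any) $A_j\in\mc R$ reducing to $a_j$.
\item The function $F_{\chi_j}$ has at most $c_j$ branch points.
\end{enumerate}
In that case $F_{\chi_j}$ has exactly $c_j$ branch points.
\end{prop}

\begin{proof}
The equation $(1+\lambda Y)^3=1+\lambda^3A_j$, divided by $\lambda^3$, reduces to $y^3-y=a_j$. So (1) says that the extension is unramified at $(\pi)$ with the prescribed residue extension. In this situation the criterion of Kato and Green--Matignon (\cite[I, 3.4]{GM}) states that the different of the generic fiber has degree at least that of the different of the residue extension, with equality exactly when the normalization is a lift. Applied to the subextensions of degree $3$, it shows that the number $b_j$ of branch points of $F_{\chi_j}$ is at least $c_j$. For the full extension, the two degrees are $2\sum b_j$ and $2\sum c_j$ by the conductor-discriminant formula.
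\end{proof}

\section{Characteristic $3$ deformations}\label{Sdef}

In this section $n$ is divisible by $6$. We prove the following.

\begin{prop}\label{Plog}
Let the $a_\chi$, in standard form, define an extension of type $n$. Then there exist a DVR $\mf o$ finite over $k[[\delta]]$, a finite subset $X$ of its maximal ideal, and elements $g_x\in G$ for $x\in X$, with $\sum g_x=0$, such that for each $j$:
\begin{enumerate}
\item at most $c_j$ of the values $\chi_j(g_x)$ are nonzero;
\item $\displaystyle\sum_{x\in X}\frac{\chi_j(g_x)}{t-x}=\delta a_j'+o(\delta)$ as series in $t^{-1}$.
\end{enumerate}
\end{prop}

The main step is to deform the ratio $a_2'/a_1'$.

\begin{lemma}\label{Lelliptic}
There exist coprime $A,B\in k[[\epsilon,t]]$, of orders $n$ and $n+14$ modulo $\epsilon$, and $h\in\Frac(k[[\epsilon,t]])$, such that $f=A/B$ satisfies
$$h^3f'\cdot A(A^2-B^2)\in k[[\epsilon,t]]^\times.$$
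Here $f'$ is the derivative with respect to $t$.
\end{lemma}

\begin{proof}
Let $E$ be the curve $y^2=x^3-x$, with origin $O$ and invariant differential $dx/y$. It is the only supersingular elliptic curve over $k$. So the quotient by a subgroup scheme of order $n$ gives an endomorphism $\psi$ of degree $n$. Since $3\mid n$, it is inseparable. Since $2\mid n$, there is a point $P_\infty\notin E[2]$ with $\psi(P_\infty)\in E[2]$. The morphism $\varphi(P)=\psi(P)+\psi(P_\infty)$ then satisfies
$$\varphi(-P)=-\varphi(P),\qquad \varphi(\pm P_\infty)=O,\qquad \varphi^*(dx/y)=0.$$
In the coordinate $u=1/(x-x(P_\infty))$, the curve $E$ has an equation $s^2=\prod_{i=1}^4(u-u_i)$, and negation is $s\mapsto-s$. The function $f_1=x\circ\varphi$ lies in $k(u)$, has degree $n$ there, and has a pole at $u=\infty$.

Let $M$ be the quadratic extension of $\Frac(k[[\epsilon,t]])$ given by $V^2=\prod(t-\epsilon u_i)$. We define two points of $E(M)$. The point $P$ has coordinates $(u,s)=(t/\epsilon,V/\epsilon^2)$. The point $Q$ lies in the formal group, and its parameter $-x/y$ is
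$$z=tV^3.$$
This makes sense because the expansion of $x$ lies in $k((z^2))$, and $z^2$ is in the maximal ideal of $k[[\epsilon,t]]$. The automorphism $V\mapsto-V$ negates both points, so
$$f:=x(\varphi(P)+Q)$$
lies in $\Frac(k[[\epsilon,t]])$. Modulo $\epsilon$, the point $P$ reduces to $\pm P_\infty$ and $z$ reduces to $\pm t^7$. Hence $f$ reduces to an element of $k((t))$ with a pole of order $14$.

We count the zeros of $f$ in the open unit disc over an algebraic closure of $k((\epsilon))$. At a point $t_0$ of this disc we have $|z|<1$, so the value of $Q$ reduces to $O$. Therefore $f(t_0)$ reduces to $f_1(\ol{t_0/\epsilon})$. It follows that the reduction of $f$ in the coordinate $u=t/\epsilon$ is $f_1$. It also follows that the zeros of $f$ lie in the residue discs at which $f_1$ vanishes, and that these contain no poles. So $f$ has $\deg f_1=n$ zeros. Let $A$ be the distinguished polynomial with these zeros, and put $B=A/f$. Then $A$ and $B$ are coprime and have the required orders.

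On the formal group, $dx/y=U\,dz$ with $U\in k[[z^2]]^\times$. Pullback of an invariant differential is additive in the point, the point $\varphi(P)$ contributes nothing, and $z'=V^3$. After squaring, this gives
$$(f')^2=(f^3-f)\,U^2V^6.$$
For $h=V^2/(Bf')$ we obtain $h^3f'\cdot A(A^2-B^2)=U^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plog}]
Take $A,B,f,h$ from Lemma \ref{Lelliptic}. Both $\ol f$ and $a_2'/a_1'$ are $(-14)$th powers of uniformizers. After a change of variable over $k$, which preserves the conclusion of that lemma, we may assume that they are equal. The reduction of $h^3f'$ has a pole of order $3n$. By Lemma \ref{Lnormal}, we may multiply $h$ by a unit of $k[[t]]$ so that this reduction is $a_1'$.

Define $\omega_\chi$, linearly in $\chi$, by $\omega_{\chi_1}=h^3f'$ and $\omega_{\chi_2}=h^3ff'$. These are the derivatives of $h^3f$ and $-h^3f^2$, and $\omega_\chi$ reduces to $a_\chi'$. If $(B_1,B_2,B_3,B_4)=(B,A,A+B,A-B)$, then
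$$\omega_{\chi_j}=\frac{\text{unit}}{\prod_{i\ne j}B_i},$$
and the denominator has $c_j$ zeros in the open unit disc.

Let $\xi$ be a zero of $B_i$, of multiplicity $m_\xi$. Then $\omega_{\chi_i}$ is regular at $\xi$. So there is a polynomial $R_\xi$ in $(t-\xi)^{-1}$, of degree $<m_\xi$ and without constant term, such that the polar part of $\omega_\chi$ at $\xi$ is $\chi(g_i)R_\xi'$ for every $\chi$. The sum of these polar parts over all $\xi$ is $a_\chi'+o(1)$.

Let $\delta$ be a power of $\epsilon$ so large that every $\delta R_\xi$ and $\delta R_\xi R_\xi'$ is $o(1)$ as a series in $t^{-1}$. Then $1+\delta R_\xi$ has at most $m_\xi$ distinct zeros and poles in total, all in the open unit disc. Its logarithmic derivative is $\delta R_\xi'+o(\delta)$. Define $X$ and the $g_x$ by the equality of $G$-valued divisors
$$\sum_{x\in X}g_x[x]=\sum_{i=1}^4\ \sum_{B_i(\xi)=0}g_i\operatorname{div}(1+\delta R_\xi).$$
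They have the required properties.
\end{proof}

\section{The form of a lift}\label{Sform}

Let $S^3=T$, and let $\sigma$ be the automorphism $S\mapsto\zeta S$. For a series $F$ in $S^{-1}$, the norm $\mc NF=F\cdot\sigma F\cdot\sigma^2F$ is a series in $T^{-1}$. The trace $\Tr F$ is $3$ times the sum of the terms of $F$ with exponent divisible by $3$. We have $\mc N(cS^{-i})=c^3T^{-i}$ and
\begin{equation}\label{Enorm}
\mc N(F+H)=\mc NF+\mc NH+\Tr(F\cdot\sigma F\cdot\sigma^2H)+\Tr(F\cdot\sigma H\cdot\sigma^2H).
\end{equation}
We first use the norm to produce lifts.

\begin{prop}\label{Plift}
Given the data of Proposition \ref{Plog}, the extension obtained by cubing the coefficients of the $a_\chi$ lifts to characteristic zero.
\end{prop}

\begin{proof}
Identify $k[[\delta]]/(\delta^2)$ with $W(k)[\zeta]/(3)$ by $\delta\mapsto\lambda$. Lifting an Eisenstein polynomial for $\mf o$ over $k[[\delta]]$, we find a ring $R$ with $R/(3)\cong\mf o/(\delta^2)$. Choose $\tilde x\in\mf m$ corresponding to each $x\in X$, and put
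$$\tilde F_\chi=\prod_{x\in X}(1-\tilde x/S)^{\chi(g_x)},\qquad F_\chi=\mc N\tilde F_\chi=\prod_{x\in X}(1-\tilde x^3/T)^{\chi(g_x)}.$$
The $F_\chi$ are multiplicative in $\chi$ modulo cubes. Because $\sum g_x=0$, they satisfy condition (2) of Proposition \ref{Pcriterion}.

Let $A$ be a polynomial lifting $a_\chi$. By Proposition \ref{Plog}(2), we have $\tilde F_\chi'=\lambda A'(S)+o(\lambda)$. So the terms of $\tilde F_\chi$ with exponent prime to $3$ add up to $\lambda A(S)+o(\lambda)$. After we adjoin $\pi^{1/3}$, the sum of the remaining terms is congruent modulo $3$ to the cube of a polynomial $H=1+o(1)$ in $S^{-1}$. Thus $\tilde F_\chi=H^3(1+\lambda C)$, with $\ol C=a_\chi(S)$. As $a_\chi$ is in standard form, $\Tr(\lambda C)=o(\lambda^3)$, and \eqref{Enorm} gives
$$F_\chi=(\mc NH)^3\bigl(1+\lambda^3\mc NC+o(\lambda^3)\bigr).$$
The reduction of $\mc NC$ is $a_\chi(S)^3$, which is $a_\chi(T)$ with its coefficients cubed. Now Proposition \ref{Pcriterion} applies.
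\end{proof}

To go in the other direction we must invert the norm while keeping control of the ring. An approximate inverse is enough. Choose compatible roots $\pi_r=\pi^{1/3^r}$.

\begin{lemma}\label{Lroot}
Let $P\in1+T^{-1}\mf m[T^{-1}]$ and $r\ge1$. There is $\tilde P\in1+\pi_1S^{-1}R[\pi_r][S^{-1}]$, of degree at most that of $P$, such that all coefficients of $P-\mc N\tilde P$ have valuation at least $\frac32(1-3^{-r})$.
\end{lemma}

\begin{proof}
Start with $\tilde P=1$ and $r=0$. Suppose that $P-\mc N\tilde P=\sum b_iT^{-i}$, where the $b_i\in R[\pi_r]$ have valuation at least $s\ge v(\pi)$. Every element of $R[\pi_r]$ is a cube modulo $3$ in $R[\pi_{r+1}]$, so we can find $\beta_i\in R[\pi_{r+1}]$ with $\beta_i^3\equiv b_i\pmod{3b_i}$. Add $\sum\beta_iS^{-i}$ to $\tilde P$. By \eqref{Enorm}, the new error has valuation at least $1+s/3$. The lemma follows by induction.
\end{proof}

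In the next proposition, the important point is that $b$ and $\theta$ do not depend on $n$.

\begin{prop}\label{Pbounded}
For each $e$ there exist an integer $b>0$ and a real number $\theta>0$ with the following property. Suppose that $n\ge28$ and that $\mc E_n$ lifts over a ring $R$ with $e(R)=e$. Let $w$ be the monomial valuation on $k[\Pi,t]$ with $w(\Pi)=1$ and $w(t)=\theta/n$. Then there are polynomials $Q_g\in k[\Pi,t]$, for $g\in G\setminus\{0\}$, monic in $t$ of degree $n_g\le n+14$ and of degree $<2b$ in $\Pi$, such that for all $g$ and $j$:
\begin{enumerate}
\item $Q_g\equiv t^{n_g}\pmod\Pi$ and $w(Q_g)=w(t^{n_g})$;
\item $\sum_{\chi_j(g)\ne0}n_g=c_j$, and $\sum_g\chi_j(g)n_g\equiv0\pmod3$;
\item $\displaystyle w\Bigl(\Bigl(\prod_{\chi_j(g)\ne0}Q_g\Bigr)\sum_g\chi_j(g)\frac{Q_g'}{Q_g}-\Pi^bt^{c_j}a_j'\Bigr)\ge b+\frac\theta2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let the $F_\chi$ define the lift. For an irreducible distinguished polynomial $P\in R[T]$, the map $\chi\mapsto\ord_PF_\chi \bmod 3$ is evaluation at some $g\in G$. For $g\neq0$, let $P_g$ be the product of the polynomials $P$ that give rise to $g$, and let $n_g$ be its degree. Proposition \ref{Pcriterion} gives the first equation of (2). Solving these four equations, we find $n_g+n_{-g}\in\{n,n+14\}$.

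Fix $j$, and let $A$ be the lift of $a_j$ with coefficients in $\{0,\pm1\}$. Put $F=\prod_g(T^{-n_g}P_g)^{\chi_j(g)}$, a polynomial in $T^{-1}$ of degree at most $2c_j\le8n$. We have a direct product decomposition
$$\Frac(\mc R)^\times=\pi^\ints\times T^\ints\times R[[T]]^\times\times\bigl(1+\pi T^{-1}R\{T^{-1}\}\bigr).$$
Project condition (1) of Proposition \ref{Pcriterion} to the second and fourth factors. This gives the congruence in (2), as well as $F=H_0^3(1+\lambda^3A)$ with $H_0$ in the fourth factor. Let $H$ be the polynomial obtained from $H_0$ by deleting the terms divisible by $\lambda\pi$. Then
\begin{equation}\label{EF}
F=H^3+\lambda^3A+o(\lambda^3).
\end{equation}
The leading coefficient of $H^3$ is not divisible by $\lambda^3\pi$. Hence $H^3$, and with it the error term in \eqref{EF}, has degree at most $8n$.

Put $\eta=1/(16e)$, and choose $r$ with $3^{1-r}\le\eta$. Extend $v$ to a monomial valuation with $v(S)=\eta/(3n)$, and write $O(x)$ for a convergent series in $S^{-1}$ of valuation at least $x$. Then $A=O(-4\eta)$ and $H=1+O(8\eta)$, so \eqref{EF} yields
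$$F/H^3=1+\lambda^3A+O(\tfrac32).$$
Apply Lemma \ref{Lroot} to the $T^{-n_g}P_g$ and to $H$. The resulting polynomials $\tilde P_g$ and $\tilde H$ are $1+O(8\eta/3)$. Since $n_g\le3n/2$, we have
$$\mc N\tilde P_g=T^{-n_g}P_g+O(\tfrac32-2\eta).$$
Also $\mc N\tilde H=H+O(\frac12)$, so $(\mc N\tilde H)^3=H^3+O(\frac32)$. Finally, \eqref{Enorm} gives $\mc N(1+\lambda A(S))=1+\lambda^3A(T)+O(\frac32-2\eta)$. Thus, if we define $C$ by
\begin{equation}\label{EC}
\prod_g\tilde P_g^{\chi_j(g)}=\tilde H^3\,(1+\lambda A(S))\,(1+C),
\end{equation}
then $v(C)>0$ and $\mc N(1+C)=1+O(\frac32-2\eta)$. If $v(C)<\frac12$, then \eqref{Enorm} shows that $\mc N(1+C)-1$ has valuation exactly $3v(C)$. In all cases, therefore, $v(C)\ge\frac12-\frac23\eta$.

Set $Q_g=S^{n_g}\tilde P_g$. The operator $S\,d/dS$ does not decrease $v$. So the logarithmic derivative of \eqref{EC}, together with the congruence in (2), gives
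$$S\sum_g\chi_j(g)\frac{Q_g'}{Q_g}=\lambda SA'(S)+O(\tfrac12-\tfrac23\eta).$$
We multiply by $S^{-1}\prod_{\chi_j(g)\ne0}Q_g=S^{c_j-1}(1+O(8\eta/3))$. Since $v(S^{c_j-1})\ge\eta-\eta/(3n)$ and $v(S^{c_j}A'(S))=0$, the polynomial
$$\Bigl(\prod_{\chi_j(g)\ne0}Q_g\Bigr)\sum_g\chi_j(g)\frac{Q_g'}{Q_g}-\lambda S^{c_j}A'(S)$$
has valuation at least $\frac12+\frac14\eta$.

Let $2b=3^re$, and identify $R[\pi_r]/(3)$ with $k[\Pi]/(\Pi^{2b})$ by $\pi_r\mapsto\Pi$. Replace each $Q_g$ by the polynomial of degree $<2b$ in $\Pi$ that represents it, and rename $S$ as $t$. After scaling $\Pi$ by an element of $k^\times$, we have $\lambda\equiv\Pi^b$ modulo $\lambda\pi$. For $\theta=2b\eta/3$, the valuation $w$ equals $2bv$ on monomials. The estimates above now give (1) and (3), because the multiples of $\Pi^{2b}$ have $w\geq 2b>b+\theta/2$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

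Cubing coefficients permutes the extensions of type $n$. So part (1) follows from Propositions \ref{Plog} and \ref{Plift}.

For part (2), we suppose that there is an $e$ such that infinitely many of the $\mc E_n$ lift over rings with $e(R)=e$, and we derive a contradiction. Fix a nonprincipal ultrafilter on the set of these $n$. For a sequence $a=(a_n)$ in $k((t))$, let $\nu(a)\in[-\infty,\infty]$ be the limit of $\ord_t(a_n)/n$ along the ultrafilter. Then
$$K=\{a:\nu(a)>-\infty\}/\{a:\nu(a)=\infty\}$$
is a field with real valuation $\nu$. Let $\mc O$ be its valuation ring and $\kappa$ its residue field. Constant sequences embed $k((t))$ into $\mc O$ and into $\kappa$.

The $D^{(i)}$ do not decrease $\nu$, so they act on $K$, $\mc O$, and $\kappa$. On each of these, the Taylor expansion
$$a\mapsto a\tay\tau=\sum_{i\ge0}(D^{(i)}a)\tau^i$$
is a ring homomorphism that turns $D$ into $d/d\tau$. We apply both operations to polynomials coefficientwise, and extend them to rational functions.

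The polynomials $t^{-n_g}Q_g$ of Proposition \ref{Pbounded} have bounded degree in $\Pi$. They therefore define polynomials $q_g\in K[\Pi]$ with constant term $1$. Put
$$P_j=q_{g_j}q_{-g_j},\qquad P=\prod_jP_j,\qquad \Delta_j=P/P_j,\qquad L_j=\sum_g\chi_j(g)\frac{Dq_g}{q_g}.$$
Let $\kappa^a$ be an algebraic closure of $\kappa$.

\begin{lemma}\label{Lscale}
There is a substitution $\Pi=sY$, with $s\in K^\times$, $Ds=0$, and $\nu(s)>0$, after which the following hold.
\begin{enumerate}
\item Each $q_g$ lies in $\mc O[Y]$, and $\ol P$ is not constant.
\item For every $y\in\kappa^a$, the series $\ol P\tay\tau(y)\in\kappa^a[[\tau]]$ is nonzero.
\item We have $\Delta_jL_j=\mu\,(W_jY^b+o(1))$. Here $\mu\in\mc O$ is killed by all $D^{(i)}$ with $i\ge1$, it satisfies $\nu(\mu)=b\nu(s)-3$, and it equals $1$ if it is a unit. Moreover $W_j=Uw_j$ for a unit $U\in\mc O$ with $U\tay\tau/U\in\FF_3(t)[[\tau]]$.
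\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Ew} and Proposition \ref{Pbounded}(2),(3), we have
$$\Delta_jL_j=t^{-3n}\Bigl(w_j\Pi^b+\sum_i\beta_{ij}\Pi^i\Bigr),$$
where $\nu(\beta_{ij})\ge0$ and $i+\theta\nu(\beta_{ij})\ge b+\theta/2$. Give $\Pi$ a valuation $\rho\in(0,1/\theta]$. Then
$$\nu(\beta_{ij})+i\rho\ge\rho\,(\theta\nu(\beta_{ij})+i)>b\rho,$$
so the term $w_j\Pi^b$ dominates and $\Delta_jL_j$ has valuation $b\rho-3$.

Call $\rho$ admissible if every $q_g$ has valuation $0$. By Proposition \ref{Pbounded}(1), the value $1/\theta$ is admissible. As $\Delta_jL_j$ is a polynomial in the $q_g$ and $Dq_g$, every admissible $\rho$ satisfies $b\rho\ge3$. Hence there is a least admissible $\rho$. Let $s=(t^{3N_n})$, where $3N_n/n\to\rho$. Then (1) holds by minimality.

Replace $s$ by $st^{3l}$ for a fixed integer $l$. Then (2) fails only if the original $\ol P\tay\tau$ has a root of the form $y(t+\tau)^{3l}$ with $y\in\kappa^a$, and such a $y$ is nonzero. A root has this form for at most one $l$. So (2) holds for almost all $l$.

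Finally, $s^bt^{-3n}$ is a sequence of powers of $t$. Write it as $\mu U$, where the exponents of $\mu$ tend to $0$ in $\ints_3$ and those of $U$ lie between $0$ and $\sqrt n$. If $\mu$ is a unit, absorb it into $U$. This gives (3).
\end{proof}

Let $d_j=\deg\ol P_j$ and $d=\max d_j\ge1$. We consider the rational functions
$$H_j=\ol W_jY^{3d}/\ol\Delta_j\in\kappa(Y).$$
Up to the common factor $Y^{3d-b}$, they are the reductions of the $L_j/\mu$. In particular $H_3=H_2+H_1$ and $H_4=H_2-H_1$.

\begin{lemma}\label{Lcases}
If $\mu=1$, then $d_j=d$ and $H_j=\ol L_j$ for all $j$. If $\mu\ne1$, then $d_j<d$ for at most one $j$, and $D^2H_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $\mu=1$. By Proposition \ref{Pbounded}(2), the coefficient of $Y^i$ in $\Delta_j$ has valuation at least $i\nu(s)-3=(i-b)\nu(s)$. So $\deg\ol\Delta_j\le b$. On the other hand, $\ol L_j=\ol W_jY^b/\ol\Delta_j$ is a sum of multiples of the $D\ol q_g/\ol q_g$, so it is regular at $Y=\infty$. Thus $\sum_{i\ne j}d_i=b$ for every $j$. It follows that all $d_j$ equal $d$ and that $b=3d$.

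Now suppose that $\mu\neq1$. Any two of the four polynomials $\ol W_j\ol P_j$ span the other two over $\FF_3$, which gives the claim about degrees. Since $D^3=0$, a logarithmic derivative $L$ satisfies $D^2L=-L^3$. Hence $D^2(L_j/\mu)=-\mu^2(L_j/\mu)^3$, and this reduces to zero.
\end{proof}

We now count parameters. All transcendence degrees are taken over $\FF_3$. We use the standard fact that if a field of transcendence degree at most $r$ carries a nontrivial valuation, then its residue field has transcendence degree at most $r-1$.

For a root $y\in\kappa^a$ of $\ol P$, put $r(y)=\ord_\tau\ol P\tay\tau(y)$. It is positive, and it is finite by Lemma \ref{Lscale}(2).

\begin{lemma}\label{Lcount}
The field generated by $t$ and the coefficients of the polar parts of the four Laurent series $H_j\tay\tau(y)$ has transcendence degree at most $r(y)$.
\end{lemma}

\begin{proof}
If $\mu=1$, these series are logarithmic derivatives, so their polar parts have coefficients in $\FF_3$. Suppose then that $\nu(\mu)>0$.

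We have $y\neq0$, so $y$ lifts to a unit $\tilde y$ in a completed algebraic closure of $K$. The series $q_g\tay\tau(\tilde y)$ have $r(y)$ zeros $z_{g,l}$ in the open unit disc in total, counted with multiplicity. The principal part of $L_j\tay\tau(\tilde y)$ is
$$\sum_{g,l}\frac{\chi_j(g)}{\tau-z_{g,l}}=\frac{\mu M_j}{\prod_{\chi_j(g)\ne0}\prod_l(\tau-z_{g,l})}$$
for a polynomial $M_j$. By Lemma \ref{Lscale}(3) and Weierstrass division, $M_j$ is integral. Its reduction is the numerator of the polar part of $y^{b-3d}H_j\tay\tau(y)$, which is nonzero for some $j$.

Let $F$ be the field generated by the elements $t+z_{g,l}$. Written in powers of $t+\tau$, the polynomials $\mu M_j$ have coefficients in $F$. One of these coefficients has valuation $\nu(\mu)>0$, so the residue field of $F$ has transcendence degree at most $r(y)-1$. This residue field contains $t$, and hence it contains all ratios of the coefficients of the $\ol M_j$ in powers of $\tau$. Adjoining one of these coefficients raises the transcendence degree by at most $1$, and the same holds after all of them are multiplied by $y^{3d-b}$.
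\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(2)]
Let $\ell$ be a power of $3$ exceeding $2r(y)$ for every root $y$ of $\ol P$, and put $N=\ell d$. Let $\epsilon$ be a new variable, and substitute $Y=\epsilon/\tau^\ell$. The series
$$p_i=\tau^N\,\ol P_i\tay\tau(\epsilon/\tau^\ell)\in\kappa[[\epsilon,\tau]]$$
are congruent to $\tau^N$ modulo $\epsilon$, and $H_j\tay\tau$ becomes
$$h_j=\frac{\epsilon^{3d}\,\ol W_j\tay\tau}{\prod_{i\ne j}p_i}.$$
Let $\Omega$ be an algebraic closure of $\kappa((\epsilon))$. The product $p_1p_2p_3p_4$ has $4N$ zeros in the open unit disc of $\Omega$, counted with multiplicity. For each zero $\tau_0$, let $F(\tau_0)\subseteq\Omega$ be the field generated by $t+\tau_0$ and the coefficients of the polar parts of the $h_j$ at $\tau_0$. We claim that its transcendence degree is at most the multiplicity of $\tau_0$.

First let $\tau_0\ne0$. The map $\iota(a)=a\tay{\tau_0}$ is a field embedding $\kappa\to\Omega$ with $\iota(t)=t+\tau_0$. The Taylor coefficients of $a\tay\tau$ at $\tau_0$ are the $\iota(D^{(i)}a)$. As $\epsilon/\tau_0^\ell$ is a root of $\iota(\ol P)$, we can extend $\iota$ to $\kappa^a$ and write $\epsilon/\tau_0^\ell=\iota(y)$ for a root $y$ of $\ol P$. Because $\ell$ is a power of $3$, we have
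$$\epsilon/\tau^\ell\equiv\iota(y)\pmod{(\tau-\tau_0)^\ell}.$$
Since $\ell>2r(y)$, the zero $\tau_0$ has multiplicity $r(y)$, and the polar parts of the $h_j$ at $\tau_0$ are the images under $\iota$ of those in Lemma \ref{Lcount}. That lemma proves the claim in this case.

Next suppose that $\tau_0=0$ is a zero. By Lemma \ref{Lcases}, we have $\mu\ne1$, exactly one index $i$ has $d_i<d$, and the multiplicity is $\ell(d-d_i)$. The function $h_i$ is regular at $0$, so the polar parts of the other three agree up to sign. They have order $\ell(d-d_i)$, and their residues vanish because $h_j''=0$. Together with $t$, this leaves at most $\ell(d-d_i)$ generators, which proves the claim.

The compositum $F$ of the fields $F(\tau_0)$ therefore has transcendence degree at most $4N$. There are at least two distinct zeros, because the nonzero ones have total multiplicity at least $\ell$ and each has multiplicity less than $\ell$. The difference of two zeros lies in $F$, so the $\epsilon$-adic valuation is nontrivial on $F$. Hence the residue field $\ol F$ has transcendence degree at most $4N-1$.

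On the other hand, Weierstrass division shows that the principal part of $h_j$ has numerator $\epsilon^{3d}M_j$, where $M_j\in\kappa[[\epsilon]][\tau]$ has degree $<3N$ and
$$M_j\equiv\ol W_j\tay\tau\pmod{(\epsilon,\tau^{3N})}.$$
Written in powers of $t+\tau$, these numerators have coefficients in $F$. So $\ol F$ contains $t$ and all ratios of the coefficients of $\ol W_1\tay\tau$ and $\ol W_2\tay\tau$ in degrees $<3N$. Since $W_2/W_1=\alpha$, it contains $D^{(i)}\alpha$ for $0\le i<3N$. These elements also determine $\alpha'\tay\tau$ modulo $\tau^{3N}$, as the coefficient of $\tau^{3N-1}$ in that series is zero. From $W_1=U(t^5\gamma)^3\alpha'$, it follows that $\ol F$ contains $(D^{(i)}\gamma/\gamma)^3$ for $1\le i<N$.

We have found $1+3N+(N-1)=4N$ elements of $\ol F$, and they are algebraically independent by Lemma \ref{Lgeneric}. This contradiction shows that each value of $e(R)$ serves for only finitely many of the $\mc E_n$.
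\end{proof}

\begin{remark}
The prime $3$ is essential in two places. In \S\ref{Sdef}, the double cover of $\proj^1$ branched at $\proj^1(\FF_p)$ must be an elliptic curve. In the parameter count, a $(\ints/p)^2$-extension with both breaks equal to $pn-1$ has $2(p-1)n$ coefficients, while a lift has $(p+1)n$ branch points. These numbers agree only for $p=3$.
\end{remark}

\begin{question}
Does Question \ref{Quniform} have a negative answer for $(\ints/p)^2$ when $p\ge5$, or for some group when $p=2$? Also, how fast does the ramification index in Theorem \ref{Tmain}(2) grow with $m$? Our argument gives no rate.
\end{question}

\end{document}
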